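\documentclass[11pt, letterpaper]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage[numbers]{natbib}
\usepackage{amsmath, amsthm, amssymb, booktabs}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\kl}{kl}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bin}{\mathsf{Bin}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Clopper--Pearson-type Confidence Bounds for the Missing Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The missing mass of a sample is the total probability of the categories that do not appear in it. We construct an explicit upper confidence bound for the missing mass that is valid at every sample size and for every distribution on a finite or countable alphabet. It has no tuning parameter, and inverts a $p$-value built from the chance that a subsample still contains every observed category. In large samples it agrees with Esty's normal approximation for the Good--Turing estimator, with the exact variance and, at the 95\% level, a critical value between $1.645$ and $1.740$. We prove that no valid label-invariant bound can do better than $1.645$ at any distribution in Esty's regime. Closed-form bounds of Chernoff type follow. A simpler version of the argument shows that the ordinary Clopper--Pearson bound is valid for the mass outside a convex hull. For Corbet's butterflies, the 95\% bound on the unseen proportion falls from 21.1\% to 7.2\%.
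\end{abstract}

\section{Introduction}
Let $X_1,\dots,X_n$ be drawn independently from a distribution $p=(p_j)$ on a finite or countable alphabet $\cX$. Neither $p$ nor the size of $\cX$ is known. The \emph{missing mass}
\begin{equation}
M=\sum_{j\in\cX}p_j\,\mathbf{1}\{j\notin\{X_1,\dots,X_n\}\}
\end{equation}
is the chance that the next draw belongs to a new category. Write $F_r$ for the number of categories seen exactly $r$ times, and call $(F_1,F_2,\dots)$ the \emph{fingerprint}. The Good--Turing estimate of $M$ is $\hat M=F_1/n$ \citep{good,robbins}.

Its large-sample behavior is well understood. Let $p$ vary with $n$ so that
\begin{equation}\label{eq:regime}
\E F_1/n\to a\in(0,1),\qquad 2\E F_2/n\to b\ge 0 .
\end{equation}
Then, by a theorem of \citet{esty},
\begin{equation}\label{eq:esty}
\sqrt n\,(M-\hat M)/\sigma\ \rightarrow_d\ \mathsf N(0,1),\qquad \sigma^2=a(1-a)+b .
\end{equation}
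See \citet{zhangzhang} for weaker conditions, and \citet{zhang} for the efficiency of estimators of this type in mixture models.

Our aim is a statistic $U$ with $\P(M>U)\le\alpha$ for \emph{all} $p$ and \emph{all} $n$ that is about as small as \eqref{eq:esty} suggests. \citet{guo} ask for such a bound as the application of their tail inequality for the multinomial likelihood ratio. For Corbet's butterfly data they report a 95\% bound of 21.1\%, whereas $\hat M$ is 5.8\% and the normal approximation gives 7.1\%. A sharper tail inequality would not remove the discrepancy, because the likelihood ratio region spends a degree of freedom on every observed category.

The best known finite-sample result aimed at $M$ itself is that of \citet{ms}: with probability at least $1-\alpha$,
\begin{equation}\label{eq:ms}
M\le \hat M+(2\sqrt2+\sqrt3)\sqrt{\log(3/\alpha)/n}.
\end{equation}
Later work sharpened the concentration of $M$ about its unknown mean \citep{mo,bk}, developed variance-sensitive inequalities \citep{bbo}, and analyzed the squared error of $\hat M$ and its generalizations \citep{painsky,cdh}. For a binomial proportion, the bound of \citet{cp} is both valid in finite samples and faithful to the normal limit. To our knowledge, no comparable bound has been available for the missing mass.

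We supply one. Theorem~\ref{thm:main} gives an explicit $p$-value for $M$, and Theorem~\ref{thm:bound} inverts it. Theorem~\ref{thm:limit} shows that the resulting bound has the variance in \eqref{eq:esty} and nearly the normal critical value. Theorem~\ref{thm:lower} shows that no valid function of the fingerprint can improve on the normal critical value.

Several ingredients have precedents. The identity in Lemma~\ref{lem:tilt} is of the kind used for sample compression and random sampling \citep{lw,gw}, and sums like our $L(u)$ appear in the scenario bounds of \citet{cg18,cg23}. Lemma~\ref{lem:stein} is an argument in the style of \citet{stein}. For the mean of nonnegative variables, a Clopper--Pearson-type test was recently proved valid by \citet{vt}, and \citet{ming} obtained a Chernoff-type bound by maximizing over e-values indexed by subsample size. Those results guided our choice of target. They do not apply directly here, because the individual terms of $M$ are not observed.

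\section{A $p$-value for the missing mass}
Assume without loss of generality that every $p_j$ is positive. For a sample $x\in\cX^n$, let $P(x)$ be its probability, $S(x)$ its set of categories, and $c(x)=1-M(x)$ their total probability. Abbreviate $f=F_1$. A position $i\in\{1,\dots,n\}$ is \emph{single} if $x_i$ occurs once in $x$, and \emph{repeated} otherwise. A set $I$ of positions is a \emph{cover} if $\{x_i:i\in I\}=S(x)$. The number $C_m$ of covers of size $m$ depends only on the fingerprint, since
\begin{equation}\label{eq:gf}
\sum_m C_m z^m=\prod_{r\ge1}\{(1+z)^r-1\}^{F_r}.
\end{equation}

\begin{definition}\label{def:psi}
For $u\in[0,1)$ and integers $m\ge1$, let
\begin{equation*}
A_m(u)=R_m\,(1-u)^{m-n},\qquad
R_m=\begin{cases} C_m\big/\binom nm, & m\le n,\\[3pt] \binom mf\big/\binom nf, & m\ge n.\end{cases}
\end{equation*}
Define
\begin{equation}
L(u)=\sum_{m<n}A_m(u),\qquad H(u)=\sum_{m\ge n}A_m(u),\qquad
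\Psi(u)=\frac{H(u)}{L(u)+H(u)},
\end{equation}
with $\Psi(0)=1$.
\end{definition}

For $m\le n$, $R_m$ is the probability that a random subsample of size $m$ contains every observed category. The following is our main result.

\begin{theorem}\label{thm:main}
For every distribution $p$, every $n\ge1$ and every $\alpha\in(0,1)$,
\begin{equation*}
\P\left(\Psi(M)\le\alpha\right)\le\alpha .
\end{equation*}
\end{theorem}

\begin{remark}
Equality can occur. If all $n$ draws coincide, then $\Psi(u)=(1-u)^{n-1}$. For $p$ uniform on $K\ge2$ categories, this happens with probability $K^{1-n}$, which is also the value of $\Psi(M)$ on that event.
\end{remark}

\subsection{Family of $A_m(u)$}
For $m\le n$, the quantity $A_m(M)$ is a likelihood ratio. The alternative is that only $m$ of the draws were allowed to discover a category.

\begin{lemma}\label{lem:tilt}
For $1\le m\le n$, generate a sample as follows. Choose a set $I$ of $m$ positions uniformly and fill them with independent draws from $p$. Fill the other positions with independent draws from $p$ conditioned on the categories found in $I$. The law of this sample is
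\begin{equation*}
P_m(x)=P(x)\,A_m(M(x)),
\end{equation*}
and given $x$ the set $I$ is uniform over the covers of size $m$. In particular $P_n=P$.
\end{lemma}
\begin{proof}
The pair $(I,x)$ has probability $P(x)c(x)^{m-n}/\binom nm$ if $I$ is a cover of $x$, and probability zero otherwise.
\end{proof}

Thus $\Psi$ resembles the posterior probability of $m\ge n$ under a flat prior on $m$. The next lemma makes it easy to evaluate.

\begin{lemma}\label{lem:formula}
For $u,\lambda\in(0,1)$ and $\tau=\lambda(1-u)/(1-\lambda u)$,
\begin{equation}\label{eq:mixture}
W(\lambda,u):=\frac{\prod_r(1-\lambda^r)^{F_r}}{(1-\lambda u)^n}
=\sum_{m=1}^n\binom nm(1-\tau)^m\tau^{n-m}A_m(u).
\end{equation}
Moreover,
\begin{equation}\label{eq:formula}
1+L(u)=(n+1)(1-u)\int_0^1\frac{W(\lambda,u)}{(1-\lambda u)^2}\dd\lambda,\qquad
H(u)=\frac{\P(\bin(n,u)\le f)}{u\,\P(\bin(n,u)=f)} .
\end{equation}
\end{lemma}
\begin{proof}
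Put $z=(1-\lambda)/\lambda$ in \eqref{eq:gf} and multiply by $\lambda^n/(1-\lambda u)^n$ to obtain \eqref{eq:mixture}. Integrating over $\tau\in(0,1)$ gives the formula for $L$. For $H$, note that $\binom mf u^{f+1}(1-u)^{m-f}$ is the probability that the $(f+1)$th success in Bernoulli trials occurs at trial $m+1$.
\end{proof}

\begin{remark}
Every cover contains the single positions, so $R_m\le\binom mf/\binom nf$ for $m<n$. If equality held for all $0\le m<n$, then $\Psi(u)$ would be the Clopper--Pearson $p$-value $\P(\bin(n,u)\le F_1)$. The shortfall in $R_m$ is the correction for categories that were seen only a few times.
\end{remark}

\begin{lemma}\label{lem:logconcave}
The sequence $(A_m(u))_{m\ge1}$ is log-concave and has no internal zeros.
\end{lemma}
\begin{proof}
Call $(a_i)_{i=0}^r$ ultra log-concave of order $r$ if $a_i/\binom ri$ is log-concave without internal zeros. The convolution of such sequences of orders $r$ and $r'$ is ultra log-concave of order $r+r'$ \citep{liggett}. The coefficients of $(1+z)^r-1$ are ultra log-concave of order $r$, so \eqref{eq:gf} shows that $R_m$ is log-concave on $m\le n$. Since $R_{n-1}=(n-f)/n$, the formula $R_m=\binom mf/\binom nf$ holds for all $m\ge n-1$, and it too is log-concave.
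\end{proof}

\subsection{Validity}
Fix $\alpha$ and put $\kappa=(1-\alpha)/\alpha$. Throughout this subsection, $A_m(x)$, $L(x)$ and $H(x)$ are evaluated at the true value $u=M(x)$. We must show that
\begin{equation*}
\cE=\{x: L(x)\ge\kappa H(x)\}
\end{equation*}
has probability at most $\alpha$. On $\cE$ we have $H<\infty$ and $L>0$, so $M>0$ and $f<n$.

The idea is to measure the boundary of $\cE$ in two ways. The terms with $m<n$ bound it from above by $1-P(\cE)$, and the terms with $m\ge n$ bound it from below by $\kappa P(\cE)$.

Let $j\notin S(x)$, and let $J$ be a nonempty set of positions whose complement is a cover. Write $x^{J\to j}$ for the sample in which the entries in $J$ are replaced by $j$, and call it a \emph{replacement} of $x$. For a repeated position $i$ we write $x^{i\to j}$ in place of $x^{\{i\}\to j}$.

\begin{lemma}\label{lem:monotone}
If $y=x^{J\to j}$, then $c(y)=c(x)+p_j$, $C_m(y)\le C_m(x)$ and $H(y)\ge H(x)$. Consequently $y\in\cE$ implies $x\in\cE$.
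\end{lemma}
\begin{proof}
We have $S(y)=S(x)\cup\{j\}$, and every cover of $y$ is a cover of $x$. Hence $L(y)\le L(x)$. Single positions of $x$ remain single in $y$, so $f(y)\ge f(x)$. For $m\ge n$, the ratio $\binom mf/\binom nf$ is nondecreasing in $f$, which gives $H(y)\ge H(x)$.
\end{proof}

Given $x$, $j\notin S(x)$ and $1\le m<n$, put $c=c(x)$ and $c'=c+p_j$, and generate a random set $J$ in three steps. Choose a cover $I$ of size $m$ uniformly. Choose a position $i\notin I$ uniformly. Let $J$ contain $i$ and, independently with probability $p_j/c'$, each of the other $n-m-1$ positions outside $I$. Define $w_m(J)$ to be $A_m(x)$ times the probability of $J$, or zero if $C_m=0$. If $C_m^{(i)}$ denotes the number of covers of size $m$ that avoid $i$, then
\begin{equation}\label{eq:weights}
\sum_Jw_m(J)=A_m(x),\qquad
w_m(\{i\})=\frac{C_m^{(i)}\,c^{m-n}}{(n-m)\binom nm}\Big(\frac c{c'}\Big)^{n-m-1}
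\ge\frac{C_m^{(i)}\,(c')^{m-n}}{(n-m)\binom nm}.
\end{equation}
The total weight of the replacements that fall outside $\cE$ is
\begin{equation*}
T(x,j)=\sum_{m=1}^{n-1}\ \sum_{J:\ x^{J\to j}\notin\cE}w_m(J).
\end{equation*}

\begin{lemma}\label{lem:flow}
$\displaystyle\sum_{x\in\cE}P(x)\sum_{j\notin S(x)}p_j\,T(x,j)\le1-P(\cE)$.
\end{lemma}
\begin{proof}
We couple $P_m$ with $P_{m+1}$. Generate $(I,x)$ as in Lemma~\ref{lem:tilt} and choose $i\notin I$ uniformly. With probability $c(x)$ set $y=x$. For each $j\notin S(x)$, with probability $p_j$, draw $J$ as above from this $I$ and $i$, and set $y=x^{J\to j}$.

Given $I$, $i$ and the entries in $I$, the entry $y_i$ has law $p$. Given $y_i$ as well, the remaining entries are independent draws from $p$ conditioned on $S(x)\cup\{y_i\}$. Hence $y$ has law $P_{m+1}$. By Lemma~\ref{lem:monotone},
\begin{equation*}
P_m(\cE)-P_{m+1}(\cE)=\P(x\in\cE,\ y\notin\cE)
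=\sum_{x\in\cE}P(x)\sum_{j\notin S(x)}p_j\sum_{J:\ x^{J\to j}\notin\cE}w_m(J).
\end{equation*}
Summing over $1\le m<n$ gives $P_1(\cE)-P(\cE)$ on the left.
\end{proof}

Let $\ell(x,j)$ be the number of repeated positions $i$ for which $x^{i\to j}\notin\cE$. There are $n-f(x)$ repeated positions in all.

\begin{lemma}\label{lem:stein}
$\displaystyle P(\cE)\le\sum_{x\in\cE}P(x)\sum_{j\notin S(x)}p_j\,H(x)\frac{\ell(x,j)}{n-f(x)}$.
\end{lemma}
\begin{proof}
Write $h_f(c)=\sum_{m\ge n}c^{m-n}\binom mf/\binom nf$, so that $H(x)=h_{f(x)}(c(x))$. This function is nondecreasing in both $f$ and $c$. For $c<1$, Pascal's rule gives
\begin{equation*}
1=(1-c)\,h_f(c)-\frac{cf}{n-f+1}\,h_{f-1}(c),
\end{equation*}
where the last term is zero if $f=0$. Sum this identity against $P$ over $\cE$:
\begin{equation}\label{eq:stein}
P(\cE)=\sum_{x\in\cE}P(x)\sum_{j\notin S(x)}p_jH(x)
-\sum_{y\in\cE}P(y)\,c(y)f(y)\,\frac{h_{f(y)-1}(c(y))}{n-f(y)+1}.
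\end{equation}
The first sum is finite, because $H\le L/\kappa$ on $\cE$ and $\E L=n-1$.

Consider triples $(y,i,v)$ in which $i$ is a single position of $y$ and $v\in S(y)\setminus\{y_i\}$. Put $j=y_i$, and let $x$ be $y$ with its $i$th entry changed to $v$. This is a bijection onto the triples $(x,i,j)$ in which $i$ is a repeated position of $x$ and $j\notin S(x)$. Under it,
\begin{equation*}
y=x^{i\to j},\qquad P(y)p_v=P(x)p_j,\qquad f(y)-1\ge f(x),\qquad c(y)\ge c(x).
\end{equation*}
Since $c(y)f(y)\ge\sum_{i,v}p_v$, the second sum in \eqref{eq:stein} is at least
\begin{equation*}
\sum_{(x,i,j):\ x^{i\to j}\in\cE}P(x)\,p_j\,\frac{H(x)}{n-f(x)} .
\end{equation*}
Every $x$ that occurs here lies in $\cE$, by Lemma~\ref{lem:monotone}. Subtracting proves the claim.
\end{proof}

To compare the two lemmas we need a counting inequality, whose proof is an explicit injection given in Appendix~\ref{apx:injection}.

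\begin{lemma}\label{lem:injection}
For any repeated positions $i,i'$ and $1\le m<n$, we have $(n-f)\,C_m^{(i)}\ge(n-m)\,C_{m-1}^{(i')}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that for every $x\in\cE$ and $j\notin S(x)$,
\begin{equation}\label{eq:key}
T(x,j)\ge\kappa H(x)\,\frac{\ell(x,j)}{n-f(x)} .
\end{equation}
Lemmas~\ref{lem:flow} and \ref{lem:stein} then give $\kappa P(\cE)\le1-P(\cE)$, which is $P(\cE)\le\alpha$. Note first that, by Lemma~\ref{lem:monotone}, any replacement $y\in\cE$ of $x$ satisfies
\begin{equation}\label{eq:landed}
L(y)\ge\kappa H(y)\ge\kappa H(x).
\end{equation}

\emph{Case 1: no $x^{J\to j}$ lies in $\cE$.} By \eqref{eq:weights}, $T(x,j)=L(x)\ge\kappa H(x)$.

\emph{Case 2: some $y=x^{J\to j}$ lies in $\cE$, but no $x^{i\to j}$ does.} All the weights $w_m(\{i\})$ contribute to $T(x,j)$. Since $\sum_iC_m^{(i)}=(n-m)C_m(x)$ and $C_m(x)\ge C_m(y)$,
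\begin{equation*}
T(x,j)\ge\sum_{m<n}\frac{C_m(x)}{\binom nm}(c')^{m-n}\ge L(y)\ge\kappa H(x),
\end{equation*}
by \eqref{eq:weights} and \eqref{eq:landed}.

\emph{Case 3: some $y=x^{i'\to j}$ lies in $\cE$.} The covers of $y$ consist of $i'$ together with a cover of $x$ that avoids $i'$, so $C_m(y)=C_{m-1}^{(i')}$. For each repeated position $i$, \eqref{eq:weights}, Lemma~\ref{lem:injection} and \eqref{eq:landed} give
\begin{equation*}
\sum_{m<n}w_m(\{i\})\ge\frac1{n-f(x)}\sum_{m<n}\frac{C_{m-1}^{(i')}}{\binom nm}(c')^{m-n}
=\frac{L(y)}{n-f(x)}\ge\frac{\kappa H(x)}{n-f(x)} .
\end{equation*}
Sum this over the $\ell(x,j)$ positions with $x^{i\to j}\notin\cE$. Thus \eqref{eq:key} holds in all three cases.
\end{proof}

\section{Confidence bound}

\subsection{Exact bound}
If $F_1<n$, then $L$ is increasing and $H$ is decreasing, and $\Psi$ falls continuously from $1$ to $0$ on $[0,1)$. Let $U_\alpha$ be the unique solution of $\Psi(u)=\alpha$. If $F_1=n$, let $U_\alpha=1$. Theorem~\ref{thm:main} can be restated as follows.

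\begin{theorem}\label{thm:bound}
For every $p$, $n\ge1$ and $\alpha\in(0,1)$, we have $\P(M\ge U_\alpha)\le\alpha$.
\end{theorem}

By \eqref{eq:formula}, computing $U_\alpha$ takes only a one-dimensional integral and a bisection. The following relaxations are simpler still. In the first, $\lambda$ may be chosen after seeing the data, at no cost in the level.

\begin{corollary}[Chernoff form]\label{cor:chernoff}
For every sample,
\begin{equation*}
U_\alpha\le\inf_{0<\lambda<1}\ \frac1\lambda\left[1-\Big\{\alpha\prod_{r\ge1}(1-\lambda^r)^{F_r}\Big\}^{1/n}\right].
\end{equation*}
\end{corollary}
\begin{proof}
Let $u>0$, and let $m\le n$ satisfy $A_m(u)>0$. By Lemma~\ref{lem:logconcave} and $A_n=1$, we have $A_{n+i}\le A_{m+i}/A_m$ for all $i\ge0$. Summing over $i$ gives $H\le(L+H)/A_m$. By \eqref{eq:mixture}, therefore,
\begin{equation}\label{eq:chernoff}
\Psi(u)\le\frac1{\max_{m\le n}A_m(u)}\le\frac1{W(\lambda,u)}\qquad\text{for all }\lambda\in(0,1).
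\end{equation}
Now solve $W(\lambda,u)=1/\alpha$ for $u$.
\end{proof}

\begin{corollary}[relative entropy form]\label{cor:kl}
Let $\kl$ denote the relative entropy between Bernoulli distributions. For $\hat M<u<1$,
\begin{equation*}
\Psi(u)\le\exp\left\{-n\kl\Big(\frac{1+\hat M}2\,\Big\|\,\frac{1+u}2\Big)\right\}.
\end{equation*}
In particular, $M\le\hat M+\sqrt{2\log(1/\alpha)/n}$ with probability at least $1-\alpha$.
\end{corollary}
\begin{proof}
Put $g=(1+\hat M)/2$ and $q=(1+u)/2$. Since $1-\lambda^r\ge(1-\lambda^2)^{r/2}$ for $r\ge2$,
\begin{equation*}
W(\lambda,u)^{1/n}\ge\frac{(1-\lambda)^g(1+\lambda)^{1-g}}{q(1-\lambda)+(1-q)(1+\lambda)} .
\end{equation*}
The right side equals $e^{\kl(g\|q)}$ when $(1-\lambda)/(1+\lambda)=g(1-q)/\{q(1-g)\}$. Apply \eqref{eq:chernoff}, and then Pinsker's inequality.
\end{proof}

\subsection{Large $n$ expansion of the bound}
Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, and let $z_\alpha=\Phi^{-1}(1-\alpha)$. For $\alpha<1/2$ and $\theta\in[0,1]$, define $z_\alpha(\theta)$ as the unique positive root of
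\begin{equation}\label{eq:ztheta}
\frac{\Phi(z)}{\varphi(z)}=\frac{1-\alpha}\alpha\int_0^\infty e^{-sz-\theta s^2/2}\dd s .
\end{equation}
It decreases in $\theta$, and $z_\alpha(1)=z_\alpha$. Write
\begin{equation*}
\hat\sigma_n^2=F_1(1-F_1/n)+2F_2
\end{equation*}
for the empirical version of $n\sigma^2$. The next proposition involves no probability.

\begin{proposition}\label{prop:expansion}
Consider a sequence of fingerprints such that $\hat\sigma_n\to\infty$, $F_1(1-F_1/n)/\hat\sigma_n^2\to\theta$, and $\sum_{r\ge3}F_r(s/\hat\sigma_n)^r\to0$ for every $s>0$. Suppose that $(nu-F_1)/\hat\sigma_n\to z$ and that $d$ is an integer with $d\hat\sigma_n/(n-F_1)\to s>0$. Then
\begin{equation}\label{eq:lan}
A_{n-d}(u)\to e^{sz-s^2/2},\qquad A_{n+d}(u)\to e^{-sz-\theta s^2/2}.
\end{equation}
Moreover, for $\alpha<1/2$,
\begin{equation}\label{eq:width}
nU_\alpha=F_1+\{z_\alpha(\theta)+o(1)\}\,\hat\sigma_n .
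\end{equation}
\end{proposition}

The proof is in Appendix~\ref{apx:expansion}. The condition on $F_r$ for $r\ge3$ holds automatically if $\hat\sigma_n^3/n\to\infty$.

\begin{theorem}\label{thm:limit}
Assume \eqref{eq:regime}, and let $\theta=a(1-a)/\sigma^2$ and $\alpha<1/2$. Then \eqref{eq:width} holds in probability, and for every real $t$,
\begin{equation*}
\P\left(U_\alpha<M+t\sigma/\sqrt n\right)\to\Phi\left(t-z_\alpha(\theta)\right).
\end{equation*}
\end{theorem}
\begin{proof}
Changing one draw changes $F_1$ and $F_2$ by at most two, so both have variance $O(n)$. Hence $F_1/n\to a$ and $2F_2/n\to b$ in probability. Apply Proposition~\ref{prop:expansion} along almost surely convergent subsequences, and combine it with \eqref{eq:esty}.
\end{proof}

\subsection{Optimality}
Relabeling the categories does not change $M$. It is therefore natural to consider bounds that depend only on the fingerprint. Among these, the normal approximation cannot be beaten even at a single sequence of distributions. This includes distributions, such as the uniform, whose special structure a procedure might try to exploit.

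\begin{theorem}\label{thm:lower}
Let $\tilde U$ be any function of the fingerprint such that $\P(M>\tilde U)\le\alpha$ for all $p$ and $n$. Then for every sequence of distributions satisfying \eqref{eq:regime} and every $t\ge0$,
\begin{equation*}
\limsup_{n\to\infty}\P\left(\tilde U<M+t\sigma/\sqrt n\right)\le\Phi(t-z_\alpha).
\end{equation*}
\end{theorem}

For the proof, given in Appendix~\ref{apx:lower}, we add to $p$ a small amount of very rare categories. A sample from $p$ then looks like a sample from the new distribution, tilted as in Lemma~\ref{lem:tilt}.

Together, Theorems~\ref{thm:limit} and \ref{thm:lower} show that the median of $U_\alpha-M$ is asymptotically within the factor $z_\alpha(\theta)/z_\alpha$ of the smallest possible. This factor equals one when $b=0$. It is at most $1.06$ at the 95\% level, and it tends to one as $\alpha\to0$.

\section{Discussion}

\subsection{Comparison}
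Table~\ref{tab:z} lists the critical values. The least favorable case for our bound is $\theta=0$, where \eqref{eq:ztheta} reads $z\Phi(z)/\varphi(z)=(1-\alpha)/\alpha$. Even there, a nominal error probability of 5\% gives a limiting error probability of 4.1\%. By the asymptotics of Mills' ratio, the quotient of the two tends to one as $\alpha\to0$. Chernoff's method does not achieve this even for a normal variable of known variance, as the last column shows.

\begin{table}[!htb]
\caption{Critical values. The bound $U_\alpha$ uses a value between $z_\alpha$ and $z_\alpha(0)$.}
\label{tab:z}
\centering
\begin{tabular}{@{}lccccc@{}}
\toprule
$\alpha$ & $z_\alpha$ & $z_\alpha(0)$ & $z_\alpha(0)/z_\alpha$ & $1-\Phi(z_\alpha(0))$ & $\sqrt{2\log(1/\alpha)}$\\ \midrule
0.1 & 1.282 & 1.420 & 1.11 & 0.078 & 2.146\\
0.05 & 1.645 & 1.740 & 1.06 & 0.041 & 2.448\\
0.01 & 2.326 & 2.375 & 1.02 & 0.0088 & 3.035\\
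0.001 & 3.090 & 3.115 & 1.01 & 0.00092 & 3.717\\ \bottomrule
\end{tabular}
\end{table}

At the 95\% level, \eqref{eq:ms} adds $9.23/\sqrt n$ to the Good--Turing estimate. Our crudest bound, Corollary~\ref{cor:kl}, adds $2.45/\sqrt n$. In the setting of Proposition~\ref{prop:expansion}, $U_{0.05}$ adds at most about $1.74\,\hat\sigma_n/n$. Here $\hat\sigma_n^2\le n$ always, and $\hat\sigma_n^2$ is far smaller than $n$ when few categories are rare.

The gap between $z_\alpha(\theta)$ and $z_\alpha$ has a simple source. The sum $L$ reflects the whole fingerprint, whereas $H$ reflects only $F_1$, which is why $\theta$ appears in just one of the two limits in \eqref{eq:lan}.

\subsection{Other missing sets}
The form of $\Psi$ comes from a general fact about Markov chains. Its proof resembles the proof of Hopf's maximal inequality by \citet{garsia}.

\begin{proposition}\label{prop:markov}
Let $Z_0,Z_1,\dots$ be a time-homogeneous Markov chain whose marginal laws $\mu_m$ have densities $g_m$ with respect to a common measure. Then
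\begin{equation*}
\P\left(\frac{\sum_{m\ge n}g_m(Z_n)}{\sum_{m\ge0}g_m(Z_n)}\le\alpha\right)\le\alpha,
\end{equation*}
where $\infty/\infty$ is read as one.
\end{proposition}
\begin{proof}
Let $g=\sum_{m<n}g_m-\kappa\sum_{m\ge n}g_m$ and $\cE=\{g\ge0\}$, and let $K$ be the transition kernel. Then $\int g\,K(\cdot,\cE)\le\int_\cE g$, and the right side is finite and nonnegative. It equals $\sum_{m<n}\mu_m(\cE)-\kappa\sum_{m\ge n}\mu_m(\cE)$. The left side is the same expression with each $\mu_m$ replaced by $\mu_{m+1}$. Subtracting gives $(1+\kappa)\mu_n(\cE)\le\mu_0(\cE)\le1$.
\end{proof}

For the missing mass, the set of observed categories is a Markov chain, but its likelihood involves the unknown $p_j$. The laws $P_m$ avoid this difficulty. The price is that the step from $P_m$ to $P_{m+1}$ depends on $m$, which is why Theorem~\ref{thm:main} needs a longer argument. For convex hulls there is no such difficulty.

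\begin{corollary}\label{cor:hull}
Let $X_1,\dots,X_n$ be independent draws from any atomless distribution on a Euclidean space. Let $V$ be the number of vertices of their convex hull, and let $M_{\mathrm{hull}}$ be the probability mass outside it. With probability at least $1-\alpha$, $M_{\mathrm{hull}}$ is at most the level $1-\alpha$ Clopper--Pearson upper bound for $V$ successes in $n$ trials.
\end{corollary}
\begin{proof}
The vertex set $Z_m$ of the first $m$ points is a Markov chain. Consider a set of $v$ points in convex position whose hull has mass $c$. There, $Z_m$ has density $\binom mvc^{m-v}$ with respect to the law of $v$ independent draws. As in Lemma~\ref{lem:formula}, the ratio in Proposition~\ref{prop:markov} is then $\P(\bin(n,1-c)\le v)$.
\end{proof}

This is a tolerance region in the sense of \citet{wilks}, valid in every dimension, and it complements the identity of \citet{efron} for the expected mass. The bounds of \citet{cg18,cg23} apply to a much wider class of procedures. In the present notation they amount to Markov's inequality for an average of the $A_m$, and so compare $L$ with about $n/\alpha$. We compare it with $\kappa H$ instead.

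\section{Application}
\paragraph{Proportion of the unseen butterflies}
Table~\ref{tab:corbet} gives the counts from Corbet's Malayan butterfly collection \citep{fisher} in the form analyzed by \citet{guo}. There are $435$ species and $n=2029$ specimens.

\begin{table}[!htb]
\caption{Fingerprint of Corbet's butterflies}
\label{tab:corbet}
\centering
\begin{tabular}{@{}l*{15}{r}@{}}
\toprule
$r$ & 1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\
$F_r$ & 118&74&44&24&29&22&20&19&20&15&12&14&6&12&6\\ \bottomrule
\end{tabular}
\end{table}

The Good--Turing estimate is $118/2029$, or 5.8\%. At $u=147/2029$, numerical evaluation of \eqref{eq:formula} gives $L\approx1185$ and $H\approx59.7$, so $\Psi\approx0.048$. Solving $\Psi(u)=0.05$ gives $U_{0.05}\approx7.2\%$. Table~\ref{tab:bounds} compares the alternatives. On these data, a guarantee that holds for every distribution costs about a tenth of a percentage point relative to the normal approximation.

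\begin{table}[!htb]
\caption{Upper 95\% bounds on the proportion of butterflies in unseen species}
\label{tab:bounds}
\centering
\begin{tabular}{@{}lr@{}}
\toprule
McAllester and Schapire, \eqref{eq:ms} & 26.3\%\\
Likelihood ratio region \citep{guo} & 21.1\%\\
Corollary~\ref{cor:kl}, square-root form & 11.2\%\\
Corollary~\ref{cor:chernoff} & 7.8\%\\
Theorem~\ref{thm:bound} & 7.2\%\\ \midrule
Normal approximation \eqref{eq:esty}, no finite-sample guarantee & 7.1\%\\ \bottomrule
\end{tabular}
\end{table}

\section{Conclusion}
We have given an upper confidence bound for the missing mass that needs no assumption beyond independent sampling from a common distribution. Its margin over the Good--Turing estimate is governed by the exact asymptotic variance. At the 95\% level and in Esty's regime, that margin is asymptotically within 6\% of the best that any valid label-invariant procedure can attain.

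Two questions remain. At a fixed level our bound is asymptotically exact only when $\theta=1$, and we do not know whether an equally explicit choice of $H$ can also account for $F_2$. In addition, we have treated only upper bounds. The monotonicity in Lemma~\ref{lem:monotone} is one-sided, so a lower bound of the same quality would need a further argument.

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:injection}}\label{apx:injection}
There are $(n-m)C_{m-1}^{(i')}$ pairs $(I',l)$ in which $I'$ is a cover of size $m-1$ avoiding $i'$, and $l\notin I'\cup\{i'\}$. The position $l$ is repeated, because it lies outside a cover. It suffices to map these pairs injectively to pairs $(I,l)$, with the same $l$, in which $I$ is a cover of size $m$ avoiding $i$.

If $x_i=x_{i'}$, then by symmetry we may assume $i=i'$, and we take $I=I'\cup\{l\}$. Otherwise, fix a position $h\ne i$ with $x_h=x_i$, so that $h\neq i'$, and set
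\begin{equation*}
I=\begin{cases}
I'\cup\{i'\}, & i\notin I',\\
(I'\setminus\{i\})\cup\{i',l\}, & i\in I',\ h\in I'\cup\{l\},\\
(I'\setminus\{i\})\cup\{h,l\}, & i\in I',\ h\notin I'\cup\{l\}.
\end{cases}
\end{equation*}
In the last two cases $I$ contains $h$, so $I$ is always a cover, and it has size $m$ and avoids $i$. The first case is the only one with $l\notin I$, and the third is the only one with $i'\notin I$. Hence $(I,l)$ determines the case, and then $I'$. \qed

\subsection{Proof of Proposition~\ref{prop:expansion}}\label{apx:expansion}
Put $n'=n-F_1$ and $\lambda=d/n'$. Since $\hat\sigma_n^2\le2n'$, we have $\hat\sigma_n/n'\to0$, $d\to\infty$ and $\lambda\hat\sigma_n\to s$. In particular $\lambda\to0$, and
\begin{equation*}
\left\{\frac{n(1-u)}{n'}\right\}^{d}=\left\{1-\frac{(z+o(1))\hat\sigma_n}{n'}\right\}^d\to e^{-sz},\qquad
d^2\Big(\frac1{n'}-\frac1n\Big)=\lambda^2\frac{F_1n'}n\to\theta s^2 .
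\end{equation*}
The second limit in \eqref{eq:lan} follows, because
\begin{equation*}
A_{n+d}(u)=\left\{\frac{n(1-u)}{n'}\right\}^{d}\ \prod_{i=1}^d\frac{1+i/n}{1+i/n'}
\end{equation*}
and the logarithm of the product is $-(1+o(1))\,d^2(1/n'-1/n)/2$.

Similarly,
\begin{equation*}
A_{n-d}(u)=\left\{\frac{n(1-u)}{n'}\right\}^{-d}\ \prod_{i=0}^{d-1}\frac{1-i/n'}{1-i/n}\cdot\rho ,
\end{equation*}
where $\rho$ is the probability that deleting $d$ of the $n'$ repeated positions at random eliminates no category. The expected number of eliminated categories with count at least three is at most $\sum_{r\ge3}F_r\lambda^r$, which tends to zero. The number of eliminated categories with count two has $k$th factorial moment
\begin{equation*}
\frac{(F_2)_k\,(d)_{2k}}{(n')_{2k}}=(F_2\lambda^2)^k+o(1)\to\{(1-\theta)s^2/2\}^k,
\end{equation*}
where $(\cdot)_k$ is the falling factorial. This number is therefore asymptotically Poisson, and $\rho\to e^{-(1-\theta)s^2/2}$. The first limit in \eqref{eq:lan} follows.

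Now let $z>0$. Both limits in \eqref{eq:lan} are positive and decay at least exponentially in $s$. By Lemma~\ref{lem:logconcave}, the sequences $A_{n\pm d}(u)$ are eventually dominated by a fixed multiple of $e^{-\eta d\hat\sigma_n/n'}$, for some $\eta>0$. Dominated convergence gives
\begin{equation*}
\frac{\hat\sigma_n}{n'}L(u)\to\int_0^\infty e^{sz-s^2/2}\dd s=\frac{\Phi(z)}{\varphi(z)},\qquad
\frac{\hat\sigma_n}{n'}H(u)\to\int_0^\infty e^{-sz-\theta s^2/2}\dd s .
\end{equation*}
The ratio $L/H$ is increasing in $u$, its limit is strictly increasing in $z$, and $L/H=\kappa$ at $u=U_\alpha$. This proves \eqref{eq:width}. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{apx:lower}
Fix $a$ and $b$. Let $\beta(t)$ be the supremum of $\limsup_n\P(\tilde U<M+t\sigma/\sqrt n)$ over all sequences satisfying \eqref{eq:regime}. Then $\beta$ is nondecreasing and $\beta(0)\le\alpha$. We claim that for $t\ge0$ and $0<s'<s$,
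\begin{equation}\label{eq:step}
\beta(t+s')\le\Phi\left(\Phi^{-1}(\beta(t))+s\right)+s^2/2 .
\end{equation}
Granting this, fix $t>0$ and apply \eqref{eq:step} $N$ times with $s=t/N$ and $s'=s(1-1/N)$. We obtain $\beta(t-t/N)\le\gamma_N$, where $\gamma_0=\alpha$ and $\gamma_{i+1}=\Phi(\Phi^{-1}(\gamma_i)+s)+s^2/2$. Since $\Phi^{-1}$ is Lipschitz on compact subsets of $(0,1)$, we have $\Phi^{-1}(\gamma_N)=t-z_\alpha+O(1/N)$. Hence $\beta(t_0)\le\Phi(t-z_\alpha)$ for all $0\le t_0<t$, and letting $t\downarrow t_0$ proves the theorem.

To prove \eqref{eq:step}, fix a sequence $p$ satisfying \eqref{eq:regime}. Let $S_m$ and $M_m$ be the set of categories and the missing mass after $m$ draws. Put $a_n=\E M_n$ and $\bar d=s\sqrt n/\sigma$.

\paragraph{Moment estimates}
For $m\ge n/2$ and fixed $k\ge1$,
\begin{equation*}
\E\sum_{j\notin S_m}p_j^{k+1}\le\max_{0\le v\le1}v^k(1-v)^m=O(n^{-k}).
\end{equation*}
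The events $\{j\notin S_m\}$ are pairwise negatively correlated. Also, $\E F_1/n=\E M_{n-1}$ and $2\E F_2/n=(n-1)\sum_jp_j^2(1-p_j)^{n-2}$. It follows that $a_n\to a$ and, uniformly for $n-m=O(\sqrt n)$,
\begin{equation}\label{eq:moments}
M_m=a_n+O_P(n^{-1/2}),\qquad n\sum_{j\notin S_m}p_j^2\to b\quad\text{in }L^2 .
\end{equation}

\paragraph{First experiment}
Take $n$ draws from $p$. Independently, let $d$ be Poisson with mean $\bar d$, and put $m=n-d$. We ignore the event $d>n/2$, and similar events below, whose probabilities vanish. Among the last $d$ draws, say $D$ fall outside $S_m$ and $d'=d-D$ fall inside. Given $d$ and the first $m$ draws, $D$ is $\bin(d,M_m)$, and the $d'$ inside draws are independent with law $p(\cdot\mid S_m)$.

By \eqref{eq:moments}, the probability that two of the $D$ outside draws coincide is at most
\begin{equation*}
\E\Big[\binom d2\sum_{j\notin S_m}p_j^2\Big]=\frac{s^2b}{2\sigma^2}+o(1)\le\frac{s^2}2+o(1).
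\end{equation*}
Given $d$ and the first $m$ draws, $M_m-M_n$ has mean $d\sum_{j\notin S_m}p_j^2+O(d^2\sum_{j\notin S_m}p_j^3)$ and variance at most $d\sum_{j\notin S_m}p_j^3$. Therefore
\begin{equation}\label{eq:drop}
\sqrt n\,(M_m-M_n)\to sb/\sigma\quad\text{in probability.}
\end{equation}

By \eqref{eq:moments}, $d\,(M_m-a_n)^2\to0$ in probability. Pinsker's inequality then lets us replace $\bin(d,M_m)$ by $\bin(d,a_n)$ at a cost $o(1)$ in total variation. After this replacement, $d'$ and $D$ are independent Poisson variables with means $\bar d(1-a_n)$ and $\bar da_n$. Given both, the first $m=n-d'-D$ draws are independent with law $p$.

\paragraph{Second experiment}
Let $\epsilon=\bar da_n/n$ and $q=(1-\epsilon)p+\epsilon\nu$, where $\nu$ is uniform on $n^3$ new categories. Samples from $p$ and $q$ can be coupled to differ in $O(\sqrt n)$ positions on average, so $q$ also satisfies \eqref{eq:regime}. Draw $d'$ from the Poisson law with mean $\bar d(1-a_n)$. Then draw a sample from the law $Q_{n-d'}$ that Lemma~\ref{lem:tilt} associates with $q$.

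Among the $n-d'$ unconditioned draws, $D\sim\bin(n-d',\epsilon)$ come from $\nu$, and the other $m=n-d'-D$ are independent draws from $p$. With probability tending to one, the draws from $\nu$ are distinct and no conditioned draw hits one of them. The conditioned draws may thus be taken to have law $p(\cdot\mid S_m)$. The missing mass under $q$ is
\begin{equation*}
M'=(1-\epsilon)M_m+\epsilon+o(1/n).
\end{equation*}
Given $d'$, the law of $D$ is within $\epsilon$ in total variation of a Poisson law with mean $\bar da_n-d'\epsilon$. Since $d'\epsilon=O_P(1)$ and $\bar da_n\to\infty$, it is within $o_P(1)$ of the Poisson law with mean $\bar da_n$.

\paragraph{Coupling}
We can therefore couple the two experiments so that, with probability $1-o(1)$, they share $d'$, $D$, the $m$ unconditioned draws from $p$, and the $d'$ conditioned draws. Their fingerprints then agree unless two of the outside draws coincide in the first experiment. By \eqref{eq:drop},
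\begin{equation*}
\sqrt n\,(M'-M_n)\to\frac{sb}\sigma+\frac{sa(1-a)}\sigma=s\sigma\quad\text{in probability.}
\end{equation*}
Write $\P'$ for probability in the second experiment, and let $G=\{\tilde U<M'+t\sigma/\sqrt n\}$. As $s'<s$, we have shown that
\begin{equation}\label{eq:coupled}
\P\left(\tilde U<M_n+(t+s')\sigma/\sqrt n\right)\le\P'(G)+s^2/2+o(1).
\end{equation}

\paragraph{Change of measure}
Let $\mathbb Q$ be the law of an ordinary sample from $q$ together with an independent $d'$. By the definition of $\beta$, $\limsup_n\mathbb Q(G)\le\beta(t)$. By Lemma~\ref{lem:tilt}, $\P'$ has density $A=A_{n-d'}(M')$ with respect to $\mathbb Q$. Under $\mathbb Q$ we have $d'\hat\sigma_n/(n-F_1)\to s$ in probability. So \eqref{eq:lan} and \eqref{eq:esty} give $A\rightarrow_d e^{sZ-s^2/2}$, where $Z$ is standard normal.

For every $\gamma>0$,
\begin{equation*}
\P'(G)\le\gamma\,\mathbb Q(G)+1-\E_{\mathbb Q}\min(A,\gamma).
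\end{equation*}
Let $n\to\infty$ and minimize over $\gamma$. As in the Neyman--Pearson lemma for a normal shift, this yields $\limsup_n\P'(G)\le\Phi(\Phi^{-1}(\beta(t))+s)$. Together with \eqref{eq:coupled}, this proves \eqref{eq:step}. \qed

\end{document}
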